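\documentclass[11pt]{amsart}

\usepackage[margin=1.15in]{geometry}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{proof}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{theo}[prop]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[prop]{Definition}

\newcommand{\IAL}{\mathbf{ACT}_{\omega}}
\newcommand{\EIAL}{{!}\mathbf{ACT}_{\omega}}
\newcommand{\EIALminus}{{!}\mathbf{ACT}_{\omega}^{-}}
\newcommand{\EIALm}{{!}\mathbf{ACT}_{\omega}^{\mathrm{m}}}
\newcommand{\BS}{\mathbin{\backslash}}
\newcommand{\SL}{\mathbin{/}}
\newcommand{\meet}{\mathbin{\&}}
\newcommand{\yields}{\Rightarrow}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\pair}{\mathtt{c}}
\newcommand{\TM}{\mathtt{M}}
\newcommand{\lv}{\operatorname{lv}}
\newcommand{\val}[1]{[\![#1]\!]}
\newcommand{\seq}[1]{\langle #1\rangle}

\begin{document}

\title[Tree ranks and $\ast$-continuous action lattices]
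{Tree ranks and reasoning from hypotheses\\ in $\ast$-continuous action lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kuznetsov, Pshenitsyn and Speranski showed that entailment from finitely many
$\ast$-free hypotheses in $\ast$-continuous action lattices is many-one
equivalent to the $\omega^\omega$-th Turing jump. Their lower bound holds for a
fixed finite set of monoidal inequations, and their upper bound extends to
infinitary action logic with an exponential applied to $\ast$-free formulae. We
give a short proof of both bounds. The main observation is that a single
sequent, built with product, one residual and $k$ nested stars, says that a given
node of a computably enumerable tree has rank at least $\omega^k$. One direction
is a calculation, and the other is witnessed by an algebra of binary relations.
As a result, the lower bound needs no cut elimination, focusing or computable
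infinitary formulae. It also holds without meet.
\end{abstract}

\maketitle

\section{Introduction}

Action lattices, which go back to Pratt~\cite{Pratt} and Kozen~\cite{Kozen94},
combine the iteration of Kleene algebra with the divisions of the Lambek
calculus. We shall only deal with those in which iteration is the supremum of
powers, and these admit a direct definition.

\begin{definition}
A \emph{$\ast$-continuous action lattice} is a structure
$(K;\cdot,\oplus,\meet,{\BS},{\SL},{}^*,0,1)$ in which $(K;\oplus,\meet)$ is a
lattice with join $\oplus$ and least element $0$, $(K;\cdot,1)$ is a monoid, and
for all $x,y,z\in K$,
\[
y\leqslant x\BS z \iff x\cdot y\leqslant z \iff x\leqslant z\SL y,
\qquad\qquad x^*=\sup_{n\in\omega}x^n .
\]
\end{definition}

A residuated product is monotone and preserves all existing suprema, so
$x\cdot y^*\cdot z=\sup_n (x\cdot y^n\cdot z)$. A standard example is the lattice
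of all binary relations on a set. There the product is composition, read from
left to right, the star is reflexive-transitive closure, and
\begin{equation}\label{eq:residual}
(x,y)\in R\BS S \iff \text{for all $u$, if $(u,x)\in R$, then $(u,y)\in S$.}
\end{equation}

How hard is it to decide whether an inequation follows from finitely many others?
The answer depends on the form of the hypotheses. In the following table each
problem is complete for the class shown, and the algebras are $\ast$-continuous.

\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|}\hline
\textbf{Hypotheses} & \textbf{Kleene algebras} (see \cite{Kozen02}) &
\textbf{Action lattices}\\ \hline\hline
none & $\mathsf{PSPACE}$ & $\Pi^0_1$ \cite{Buszkowski07,Palka}\\ \hline
commutativity conditions & $\Pi^0_1$ & $\Pi^0_1$ \cite{KPS}\\ \hline
$\ast$-free & $\Pi^0_2$ & $\Sigma^0_{\omega^\omega}$ \cite{KPS}\\ \hline
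arbitrary & $\Pi^1_1$ & $\Pi^1_1$ \cite{Kozen02,KS22}\\ \hline
\end{tabular}
\end{center}

\smallskip
Our subject is the hyperarithmetical entry. As in \cite{KPS}, being
\emph{$\Sigma^0_{\omega^\omega}$-complete} means being many-one equivalent to
$H(\omega^\omega)$, the $\omega^\omega$-th jump of the empty set. Entailment in
$\ast$-continuous action lattices is axiomatised by infinitary action logic
$\IAL$, whose extension with the exponential ${!}$ is denoted by $\EIAL$. A
\emph{monoidal inequation} has the form $u\leqslant v$, where $u$ and $v$ are
products of variables. The fragment $\EIALminus$ allows only $\ast$-free formulae
under ${!}$, and $\EIALm$ allows only formulae $u\BS v$ with $u$ and $v$ as above.

\begin{theo}[Kuznetsov, Pshenitsyn and Speranski \cite{KPS}]\label{th:main}
The following problems are $\Sigma^0_{\omega^\omega}$-complete:
\begin{enumerate}[i.]
\item derivability in $\IAL$ from a certain fixed finite set of monoidal
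inequations;
\item derivability in $\IAL$ from a finite set of monoidal inequations, or of
arbitrary $\ast$-free hypotheses, given as part of the input;
\item derivability in $\EIALm$, and derivability in $\EIALminus$.
\end{enumerate}
\end{theo}

Most of the original proof is devoted to the lower bound. It encodes the
evaluation of computable infinitary sentences, with separate formulae for
conjunction, disjunction, termination and calls to two Turing machines. To verify
the encoding, it introduces a dyadic calculus, proves cut elimination for it,
passes to a second auxiliary calculus and examines the possible derivations. This
scheme originates in Pshenitsyn's work on multiplexing~\cite{Pshenitsyn}. The
recent lower bound of Das and Pshenitsyn~\cite{DP} for linear logic with fixed
points also rests on infinitary sentences and focusing.

We encode ranks of trees instead. The only formulae required, apart from products
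of variables, are
\[
E_0 := q\BS(q\cdot r),\qquad E_{k+1} := q\BS(q\cdot E_k^*) .
\]
Under suitable hypotheses, the sequent $w_\sigma\cdot E_k\yields s$, where the word
$w_\sigma$ codes a node $\sigma$, is derivable iff $\sigma$ has rank at least
$\omega^k$. Two things make this easy to prove. First, there is only one kind of
move, from a node to a child, and only one test, made after all the moves.
Second, one relational model, whose points are words and ordinals, refutes all
the underivable sequents of this form. So no derivation has to be analysed.

Several ingredients are borrowed. The use of nested stars as an ordinal clock
comes from \cite{Pshenitsyn,KPS}; the recursion for $E_{k+1}$ is that for the
``energy'' formulae of \cite{KPS} with one conjunct deleted. The two hypotheses
that let $r$ guess a number also appear in \cite{KPS}, and treating rewriting
rules as hypotheses is a much older idea; see \cite{Buszkowski82,Kozen02}. The
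connection between tree ranks and iterated jumps is well known. What is new here
is Lemma~\ref{lem:main} and its semantic proof. For the upper bound we keep the
idea of \cite{KPS}, which builds on \cite{Palka,KS23}: an ordinal weight
decreases at each use of the $\omega$-rule. One application of the recursion
theorem then replaces the estimates of closure ordinals and of the stages of
inductive definitions. The other results of \cite{KPS}, on non-expanding
hypotheses and on closure ordinals, are neither used nor reproved.

Section~\ref{S:prelim} fixes the calculi and the notation for jumps.
Section~\ref{S:lower} contains the lower bound, and Section~\ref{S:upper} the
upper bound and the proof of Theorem~\ref{th:main}.

\section{Preliminaries}\label{S:prelim}

\subsection{Infinitary action logic and the exponential}

Formulae of $\IAL$ are terms in the language of action lattices. A \emph{sequent}
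$A_1,\ldots,A_n\yields B$ stands for the inequation
$A_1\cdot\ldots\cdot A_n\leqslant B$, the empty product being $1$. In the rules
below~\cite{Palka}, capital Greek letters denote finite sequences of formulae,
$A^n$ denotes $n$ copies of $A$, $n\geqslant0$ and $i\in\{1,2\}$.
\begin{gather*}
\infer{A\yields A}{}\qquad
\infer{\Gamma,0,\Delta\yields C}{}\qquad
\infer{{}\yields 1}{}\qquad
\infer{\Gamma,1,\Delta\yields C}{\Gamma,\Delta\yields C}\qquad
\infer[(\mathrm{Cut})]{\Gamma,\Pi,\Delta\yields C}
  {\Pi\yields A & \Gamma,A,\Delta\yields C}\\[4pt]
\infer{\Gamma,\Pi,A\BS B,\Delta\yields C}{\Pi\yields A & \Gamma,B,\Delta\yields C}\quad\
\infer{\Pi\yields A\BS B}{A,\Pi\yields B}\quad\
\infer{\Gamma,B\SL A,\Pi,\Delta\yields C}{\Pi\yields A & \Gamma,B,\Delta\yields C}\quad\
\infer{\Pi\yields B\SL A}{\Pi,A\yields B}\\[4pt]
\infer{\Gamma,A\cdot B,\Delta\yields C}{\Gamma,A,B,\Delta\yields C}\quad\
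\infer{\Gamma,\Delta\yields A\cdot B}{\Gamma\yields A & \Delta\yields B}\quad\
\infer{\Gamma,A_1\meet A_2,\Delta\yields C}{\Gamma,A_i,\Delta\yields C}\quad\
\infer{\Pi\yields A_1\meet A_2}{\Pi\yields A_1 & \Pi\yields A_2}\\[4pt]
\infer{\Gamma,A_1\oplus A_2,\Delta\yields C}
  {\Gamma,A_1,\Delta\yields C & \Gamma,A_2,\Delta\yields C}\qquad
\infer{\Pi\yields A_1\oplus A_2}{\Pi\yields A_i}\\[4pt]
\infer[(\omega\text{-rule})]{\Gamma,A^*,\Delta\yields C}
  {(\Gamma,A^n,\Delta\yields C)_{n\in\omega}}\qquad
\infer{\Pi_1,\ldots,\Pi_n\yields A^*}{\Pi_1\yields A & \ldots & \Pi_n\yields A}
\end{gather*}
Derivations are well-founded trees. A sequent is derivable from a set $S$ of
sequents iff it holds in every \emph{model} of $S$, that is, under every
valuation in a $\ast$-continuous action lattice that satisfies $S$. This is the
usual Lindenbaum--Tarski argument (cf.\ \cite{Palka}). The rules preserve truth.
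Conversely, formulae modulo mutual derivability from $S$ form a residuated
lattice in which exactly the sequents derivable from $S$ hold, and the last two
rules make $A^*$ the supremum of the powers of $A$.

The calculus $\EIAL$ has an additional unary connective ${!}$ with the following
rules, the last of which may be applied in both directions:
\[
\infer[({!}L)]{\Gamma,{!}A,\Delta\yields C}{\Gamma,A,\Delta\yields C}\qquad
\infer[({!}R)]{{!}\Pi\yields{!}B}{{!}\Pi\yields B}\qquad
\infer[({!}W)]{\Gamma,{!}A,\Delta\yields C}{\Gamma,\Delta\yields C}
\]
\[
\infer[({!}C)]{\Gamma,{!}A,\Delta\yields C}{\Gamma,{!}A,{!}A,\Delta\yields C}\qquad
\infer[({!}P)]{\Gamma,{!}A,\Pi,\Delta\yields C}{\Gamma,\Pi,{!}A,\Delta\yields C}
\]
Here ${!}\Pi$ is obtained by prefixing ${!}$ to each member of $\Pi$.

\begin{theo}[{\cite[Theorem~4.2]{KS22}}]\label{th:cut}
Every sequent derivable in $\EIAL$ without hypotheses has a cut-free derivation.
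\end{theo}

The exponential internalises hypotheses in the standard way (cf.\
\cite[Lemma~5.3]{KS22} and \cite[Theorem~2.6]{KPS}); we recall the argument. For a
finite set $S$ of sequents of $\IAL$, let $\Upsilon_S$ list the formulae
$(A_1\cdot\ldots\cdot A_n)\BS B$ such that $A_1,\ldots,A_n\yields B$ is in $S$.

\begin{prop}\label{prop:deduction}
For a sequent $\Pi\yields C$ of $\IAL$, derivability from $S$ is equivalent to the
derivability of ${!}\Upsilon_S,\Pi\yields C$ in $\EIAL$.
\end{prop}

\begin{proof}
The hypotheses in $S$ are interderivable with the sequents ${}\yields D$ for $D$
in $\Upsilon_S$, so we may use the latter. Given a derivation from them, add
${!}\Upsilon_S$ to the front of each antecedent. The leaves become derivable by
$({!}L)$ and $({!}W)$, and the inferences are restored by $({!}P)$ and $({!}C)$.
Conversely, in a cut-free derivation of ${!}\Upsilon_S,\Pi\yields C$ the
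exponential occurs only in antecedent members ${!}D$ with $D$ in $\Upsilon_S$.
Delete these. Then $({!}W)$, $({!}C)$ and $({!}P)$ become repetitions, $({!}L)$
becomes a cut with ${}\yields D$, and all other inferences remain correct.
\end{proof}

Neither of these two results is used in Section~\ref{S:lower}.

\subsection{Iterated jumps up to $\omega^\omega$}

Fix a computable bijection $\pair:\omega^2\to\omega$. An ordinal
$\alpha=\ldots+\omega^2\cdot m_2+\omega\cdot m_1+m_0$ below $\omega^\omega$ is
coded by the positive integer $\sharp\alpha:=2^{m_0}3^{m_1}5^{m_2}\cdots$. Let
$\varphi_e$ be the $e$-th partial computable function. The jump $X'$ consists of
all $m$ such that the $m$-th oracle machine halts on input $m$ with oracle $X$. Put
\[
H(0):=\varnothing,\qquad H(\beta+1):=H(\beta)',\qquad
H(\lambda):=\{\pair(m,\sharp\beta)\mid\beta<\lambda,\ m\in H(\beta)\}
\]
for $\beta<\omega^\omega$ and non-zero limit $\lambda\leqslant\omega^\omega$. We
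abbreviate $H(\omega^\omega)$ to $Z$. Define the \emph{level} of a number by
$\lv(\pair(m,\sharp\alpha)):=\alpha$ and $\lv(\pair(m,0)):=0$. Then
\begin{equation}\label{eq:limit}
H(\lambda)=\{i\in Z\mid\lv(i)<\lambda\}\qquad\text{if $\lambda$ is zero or a limit.}
\end{equation}

For the upper bound we need two textbook facts~\cite{Rogers}.
\begin{itemize}
\item \emph{Post's theorem, uniformly in the oracle.} If $R^X(\vec x,y,z)$ is
decided by one oracle machine for all $X\subseteq\omega$, then there is a total
computable $g$ such that, for all $X$ and $\vec x$, we have
$\exists y\,\forall z\,R^X(\vec x,y,z)$ iff $g(\vec x)\in X''$.
\item \emph{The recursion theorem.} For every total computable $G$ there is $e$
such that $\varphi_e(x)=G(e,x)$ for all $x$.
\end{itemize}

\section{A lower bound via tree ranks}\label{S:lower}

The aim of this section is the following.

\begin{theo}\label{th:lower}
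For some finite set $\Hc$ of monoidal inequations, $Z$ is many-one reducible to
derivability from $\Hc$ in $\IAL$.
\end{theo}

We first express $Z$ by ranks, and then ranks by sequents. The letters
$\sigma,\tau$ range over finite sequences of natural numbers, indexed from $0$.
We write $|\sigma|$ for length and use juxtaposition for concatenation.

\begin{definition}
A \emph{tree} is a set $T$ of such sequences that is closed under prefixes. Put
\[
T_0:=T,\qquad
T_{\alpha+1}:=\{\sigma\mid\sigma\seq{m}\in T_\alpha\text{ for some }m\},\qquad
T_\lambda:=\bigcap_{\alpha<\lambda}T_\alpha
\]
for non-zero limit $\lambda$. Members of $T_\alpha$ have \emph{rank at least
$\alpha$}.
\end{definition}

The sets $T_\alpha$ decrease as $\alpha$ grows, because $T_1\subseteq T_0$ and the
successor step is monotone. A member of $T_{\alpha+n}$ can be extended by $n$
entries to a member of $T_\alpha$. By induction on $\alpha$, the nodes of an
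infinite branch of $T$ belong to every $T_\alpha$.

Statements like the next one are known; see \cite[Section~2]{GMS} for sharper
results. We prove it directly, by the familiar device of guessing halting times
(cf.\ the treatment of $H$-sets as $\Pi^0_2$ singletons in
\cite[Chapter~II]{Sacks}).

\begin{prop}\label{prop:tree}
There is a decidable tree $T$ such that for all $i\in\omega$ and
$\gamma\geqslant\omega\cdot(\lv(i)+2)$,
\[
i\in Z\iff\seq{i}\in T_\gamma .
\]
\end{prop}

\begin{proof}
Let $\TM$ be the oracle machine that acts on input $j=\pair(m,\sharp\alpha)$ as
follows. If $\alpha=\beta+1$, it runs the $m$-th oracle machine on $m$, replacing
each query $n$ by $\pair(n,\sharp\beta)$. If $\alpha$ is a limit and
$\lv(m)<\alpha$, it queries $m$ and halts iff the answer is positive. On all other
inputs it runs forever without queries. By the definition of $Z$ and
\eqref{eq:limit},
\[
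j\in Z\iff\TM^Z(j)\text{ halts}.
\]
Moreover, whatever the oracle, $\TM(j)$ queries only numbers of level below
$\lv(j)$. We count steps so that halting takes at least one step, and only numbers
less than $t$ are queried in the first $t$ steps.

Write $\TM^\sigma$ for $\TM$ with oracle $\{j<|\sigma|\mid\sigma(j)>0\}$. Call
$\sigma$ \emph{consistent} if for all $j,t<|\sigma|$,
\[
\TM^\sigma(j)\text{ halts within $t$ steps}\iff 0<\sigma(j)\leqslant t .
\]
Consistency is decidable and, by the bound on queries, passes to prefixes. Let $T$
consist of the empty sequence and all $\seq{i}\sigma$ such that $\sigma$ is
consistent and, in case $i<|\sigma|$, also $\sigma(i)>0$. This is a decidable tree.

Let $h(j)$ be the halting time of $\TM^Z(j)$ if $j\in Z$, and $0$ otherwise. Every
prefix of $h$ is consistent. So if $i\in Z$, then $\seq{i}h$ is an infinite branch
of $T$, and $\seq{i}\in T_\gamma$.

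For the converse, we show by induction on $\alpha$ that
\begin{equation}\label{eq:correct}
\text{if $\seq{i}\sigma\in T_{\omega\cdot\alpha}$, $j<|\sigma|$ and
$\lv(j)<\alpha$, then}\quad \sigma(j)>0\iff j\in Z .
\end{equation}
Put $\beta:=\lv(j)$ and take any $t\in\omega$. Since
$\omega\cdot\beta+t+1<\omega\cdot\alpha$, there is an extension $\tau$ of $\sigma$
with $|\tau|>t$ and $\seq{i}\tau\in T_{\omega\cdot\beta}$. By the induction
hypothesis, the oracle given by $\tau$ agrees with $Z$ on all numbers less than
$t$ of level below $\beta$. Hence the first $t$ steps of $\TM^\tau(j)$ and
$\TM^Z(j)$ coincide. As $\tau$ is consistent, $\TM^Z(j)$ halts within $t$ steps iff
$0<\sigma(j)\leqslant t$. This holds for every $t$, which proves
\eqref{eq:correct}.

Now let $\seq{i}\in T_\gamma$. Since $\gamma\geqslant\omega\cdot(\lv(i)+1)+i+1$,
there is $\sigma$ of length $i+1$ with
$\seq{i}\sigma\in T_{\omega\cdot(\lv(i)+1)}$. Then $\sigma(i)>0$ by the definition
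of $T$, and $i\in Z$ by \eqref{eq:correct}.
\end{proof}

To describe a tree by finitely many hypotheses, we use the fact that computably
enumerable languages are generated by unrestricted grammars. As usual, a rule
$u\to v$ allows one to replace a subword $u$ by $v$, and $\to^*$ denotes rewriting
in zero or more steps.

\begin{theo}[{\cite{Chomsky}; see \cite[Section~9.2]{HU}}]\label{th:grammar}
Let $L$ be a computably enumerable set of non-empty words over a finite alphabet
$V_0$. There are a finite alphabet $V\supseteq V_0$, a letter $s\in V$ and finitely
many rules $u\to v$, with $u$ and $v$ non-empty words over $V$, such that
$L=\{w\in V_0^*\mid s\to^*w\}$.
\end{theo}

(The textbook statement allows rules with empty right-hand side. Since $L$ does
not contain the empty word, a rule erasing $u$ can be replaced by the rules
$bu\to b$ and $ub\to b$ for all $b\in V$.)

From now on letters are regarded as variables, and non-empty words as products.

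\begin{definition}\label{def:construction}
Code sequences injectively by words over $\{a,q\}$:
\[
w_{\seq{m_1,\ldots,m_n}}:=q\,a^{m_1}q\cdots a^{m_n}q .
\]
The empty sequence has code $q$. Given a computably enumerable tree $T$, apply
Theorem~\ref{th:grammar} to $\{w_\sigma\mid\sigma\in T\}$, so that
$s\to^*w_\sigma$ iff $\sigma\in T$. Take a variable $r\notin V$ and put
\begin{gather*}
\Hc_T:=\{\,r\yields q,\ \ r\yields a\cdot r\,\}\cup
\{\,v\yields u\mid u\to v\text{ is a rule}\,\},\\
E_0:=q\BS(q\cdot r),\qquad E_{k+1}:=q\BS(q\cdot E_k^*).
\end{gather*}
\end{definition}

Thus $\Hc_T$ is a finite set of monoidal inequations.

\begin{lemm}\label{lem:main}
For all $\sigma$ and $k$, the sequent $w_\sigma\cdot E_k\yields s$ is derivable from
$\Hc_T$ in $\IAL$ if and only if $\sigma\in T_{\omega^k}$.
\end{lemm}

Informally, $E_0$ lets a prover pass to a child of the current node, and $E_{k+1}$
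lets an opponent demand any finite number of rounds of $E_k$. At the end the
prover must still be in the tree. The division by $q$ enforces the order of play:
the prover has to finish writing the current node before learning the next demand.

\begin{proof}
\emph{The ``if'' direction.} Fix a model of $\Hc_T$ and identify formulae with
their values. The hypotheses on $r$ give $r\leqslant a^mq$ for every $m$. Also,
$w_\sigma$ ends with $q$, and $q\cdot(q\BS x)\leqslant x$ for every $x$. Hence for
all $\sigma$, $m$ and $k$,
\begin{equation}\label{eq:moves}
w_\sigma E_0\leqslant w_\sigma r\leqslant w_{\sigma\seq{m}},\qquad
w_\sigma E_{k+1}\leqslant w_\sigma E_k^* .
\end{equation}
Call an element $y$ \emph{$\alpha$-safe} if $w_\sigma y\leqslant s$ for all
$\sigma\in T_\alpha$. The unit is $0$-safe, because $s\to^*w_\sigma$ implies
$w_\sigma\leqslant s$. So it suffices to prove, by induction on $k$, that for all
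$\alpha$ and $y$,
\[
\text{if $y$ is $\alpha$-safe, then $E_ky$ is $(\alpha+\omega^k)$-safe.}
\]
For $k=0$, let $\sigma\in T_{\alpha+1}$ and choose $m$ with
$\sigma\seq{m}\in T_\alpha$. By \eqref{eq:moves},
$w_\sigma E_0y\leqslant w_{\sigma\seq{m}}y\leqslant s$. For the induction step, let
$\sigma\in T_{\alpha+\omega^{k+1}}$. For each $n$ we have
$\sigma\in T_{\alpha+\omega^k\cdot n}$, and $E_k^ny$ is
$(\alpha+\omega^k\cdot n)$-safe by $n$ applications of the induction hypothesis.
Therefore
\[
w_\sigma E_{k+1}y\ \leqslant\ w_\sigma E_k^*y\ =\ \sup_n\,(w_\sigma E_k^ny)\
\leqslant\ s .
\]

\smallskip
\emph{The ``only if'' direction.} We construct a relational model of $\Hc_T$. Its
set of points $W$ is the disjoint union of the set $V^*$ of all words over $V$ and
the set of ordinals below $\omega^\omega$. Assign a set of words $F(x)\subseteq V^*$
to each point $x$:
\[
F(v):=\{u\mid u\to^*v\}\quad\text{for a word $v$},\qquad
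F(\alpha):=\bigcup_{\tau\notin T_\alpha}F(w_\tau)\quad\text{for an ordinal $\alpha$}.
\]
Here $\tau$ need not belong to $T$. Note that $u\to^*v$ and $v\in F(x)$ imply
$u\in F(x)$. Interpret the letters $b\in V$ and the variable $r$ by
\begin{align*}
\val{b}&:=\{(u,x)\in V^*\times W\mid ub\in F(x)\},\\
\val{r}&:=\{(u,x)\in V^*\times W\mid ua^mq\in F(x)\text{ for all }m\},
\end{align*}
and the other variables arbitrarily. Extend $\val{\cdot}$ to formulae in the
algebra of all binary relations on $W$.

We always have $(u,ub)\in\val{b}$. More generally, for every non-empty word $v$
over $V$,
\begin{equation}\label{eq:words}
\val{v}=\{(u,x)\in V^*\times W\mid uv\in F(x)\}.
\end{equation}
Indeed, assume this for $v$ and consider $vb$. If $(u,y)\in\val{v}$ and
$(y,x)\in\val{b}$, then $y$ is a word and $uvb\to^*yb\in F(x)$, so $uvb\in F(x)$.
Conversely, if $uvb\in F(x)$, then $y=uv$ is an intermediate point.

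All hypotheses hold in this model. For a rule $u\to v$ and any word $w$, the
condition $wv\in F(x)$ implies $wu\in F(x)$, so $\val{v}\subseteq\val{u}$ by
\eqref{eq:words}. Taking $m=0$ gives $\val{r}\subseteq\val{q}$. Finally,
$(u,x)\in\val{r}$ implies $(ua,x)\in\val{r}$, whence
$\val{r}\subseteq\val{a\cdot r}$.

Next we show by induction on $k$ that
\begin{equation}\label{eq:clock}
(\alpha+\omega^k,\ \alpha)\in\val{E_k}\qquad\text{for all }\alpha<\omega^\omega .
\end{equation}
In both cases we use the description \eqref{eq:residual} of the residual.

For $k=0$, let $(u,\alpha+1)\in\val{q}$. This means that $uq\to^*w_\tau$ for some
$\tau\notin T_{\alpha+1}$. For every $m$ we then have
$uqa^mq\to^*w_{\tau\seq{m}}$ and $\tau\seq{m}\notin T_\alpha$. Thus
$(uq,\alpha)\in\val{r}$, and so $(u,\alpha)\in\val{q\cdot r}$, as required.

For the induction step, let $(u,\alpha+\omega^{k+1})\in\val{q}$, so that
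$uq\to^*w_\tau$ for some $\tau\notin T_{\alpha+\omega^{k+1}}$. Since
$\alpha+\omega^{k+1}$ is the limit of the ordinals $\alpha+\omega^k\cdot n$, there
is $n$ with $\tau\notin T_{\alpha+\omega^k\cdot n}$. Hence
$(u,\alpha+\omega^k\cdot n)\in\val{q}$. Applying the induction hypothesis $n$ times
gives $(\alpha+\omega^k\cdot n,\alpha)\in\val{E_k}^n$. So
$(u,\alpha)\in\val{q\cdot E_k^*}$, and \eqref{eq:clock} is proved.

Now suppose $\sigma\notin T_{\omega^k}$, and let $\varepsilon$ be the empty word.
Then $(\varepsilon,\omega^k)\in\val{w_\sigma}$ by \eqref{eq:words}, and
$(\omega^k,0)\in\val{E_k}$ by \eqref{eq:clock}. Thus
$(\varepsilon,0)\in\val{w_\sigma\cdot E_k}$. But $(\varepsilon,0)\notin\val{s}$,
since $s\to^*w_\tau$ holds only for $\tau\in T_0$. The sequent fails in a model of
$\Hc_T$, so it is not derivable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:lower}]
Let $\Hc:=\Hc_T$ for the tree $T$ of Proposition~\ref{prop:tree}. Given $i$, compute
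the least $k$ with $\omega^k\geqslant\omega\cdot(\lv(i)+2)$. By that proposition and
Lemma~\ref{lem:main},
\[
i\in Z\iff\seq{i}\in T_{\omega^k}\iff
q\,a^iq\cdot E_k\yields s\ \text{ is derivable from }\Hc . \qedhere
\]
\end{proof}

The sequents produced by this reduction contain only the connectives $\cdot$,
${\BS}$ and ${}^*$. In particular, the meet, which the encoding in \cite{KPS} uses
for branching and termination, is not needed for hardness.

\section{An upper bound via the recursion theorem}\label{S:upper}

In this section $\theta$ and $\eta$ range over sequents of $\EIALminus$, which we
identify with natural numbers by a computable bijection. For every rule except
(Cut), if the conclusion lies in this fragment, then so do the premises. Call a
rule \emph{finitary} if it is neither (Cut) nor the $\omega$-rule; axioms count as
finitary rules.

The \emph{star height} of a formula is the maximal number of nested stars in it.
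Let $m_h$ be the number of occurrences in $\theta$ of subformulae $A^*$ such that
$A$ has star height $h$, and put
\[
\mu(\theta):=\ldots+\omega^2\cdot m_2+\omega\cdot m_1+m_0\ <\ \omega^\omega .
\]

\begin{lemm}\label{lem:weight}
Let $\eta$ be a premise of a rule application with conclusion $\theta$. If the rule
is finitary, then $\mu(\eta)\leqslant\mu(\theta)$. If it is the $\omega$-rule, then
$\mu(\eta)<\mu(\theta)$.
\end{lemm}

\begin{proof}
In passing to one premise of a finitary rule, no subformula occurrence is
duplicated, except in $({!}C)$, where the duplicated formula is $\ast$-free. So no
$m_h$ increases. The $\omega$-rule replaces $A^*$ by copies of $A$. If $A$ has star
height $h$, this lowers $m_h$ by one and leaves $m_{h+1},m_{h+2},\ldots$ unchanged.
\end{proof}

\begin{theo}\label{th:upper}
Derivability in $\EIALminus$ is many-one reducible to $Z$.
\end{theo}

\begin{proof}
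By a \emph{stem} of $\theta$ we mean a finite derivation of $\theta$ by finitary
rules from zero or more assumptions, together with, for each assumption, an
application of the $\omega$-rule having it as conclusion. The premises of these
applications are the \emph{premises of the stem}. An application of the
$\omega$-rule is determined by its conclusion and a position in the antecedent. So
stems are finite objects that can be recognised effectively, and their premises can
be effectively enumerated.

By Lemma~\ref{lem:weight}, every premise $\eta$ of a stem of $\theta$ satisfies
$\mu(\eta)<\mu(\theta)$. Furthermore,
\begin{equation}\label{eq:stem}
\text{$\theta$ is derivable}\iff
\text{$\theta$ has a stem all of whose premises are derivable.}
\end{equation}
The implication from right to left is clear. For the other one, take a cut-free
derivation (Theorem~\ref{th:cut}) and truncate it at the lowest applications of the
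$\omega$-rule. What remains is well-founded and finitely branching, hence finite by
K\H{o}nig's lemma.

For $X\subseteq\omega$ and $e\in\omega$, let $P^X(e,\theta)$ be the statement
\begin{quote}
there is a stem of $\theta$ such that, for each of its premises $\eta$ and each
$t$, if $\varphi_e(\eta)$ halts within $t$ steps, then $\varphi_e(\eta)\in X$.
\end{quote}
It has the form $\exists\forall$ with a matrix decidable uniformly in $X$. By Post's
theorem there is a total computable $g$ such that $P^X(e,\theta)$ holds iff
$g(e,\theta)\in X''$. By the recursion theorem there is $e$ such that the function
$f:=\varphi_e$ is total and satisfies
\[
f(\theta)=\pair\bigl(g(e,\theta),\ \sharp(\omega\cdot\mu(\theta)+2)\bigr).
\]

We prove by induction on $\alpha:=\mu(\theta)$ that $\theta$ is derivable iff
$f(\theta)\in Z$. Put $X:=H(\omega\cdot\alpha)$. If $\eta$ is a premise of a stem of
$\theta$, then $\lv(f(\eta))=\omega\cdot\mu(\eta)+2<\omega\cdot\alpha$. So, by the
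induction hypothesis and \eqref{eq:limit}, $\eta$ is derivable iff $f(\eta)\in X$.
Now \eqref{eq:stem} yields
\[
\text{$\theta$ is derivable}\iff P^X(e,\theta)\iff
g(e,\theta)\in H(\omega\cdot\alpha+2)\iff f(\theta)\in Z . \qedhere
\]
\end{proof}

It remains to put the two bounds together.

\begin{proof}[Proof of Theorem~\ref{th:main}]
By Theorem~\ref{th:lower}, $Z$ reduces to problem (i), which is a special case of
both problems in (ii). By Proposition~\ref{prop:deduction}, these reduce to
derivability in $\EIALm$ and in $\EIALminus$ respectively. The first of these
fragments is contained in the second, and derivability in the second reduces to $Z$
by Theorem~\ref{th:upper}. All the reductions are many-one, so each of the problems
is many-one equivalent to $Z=H(\omega^\omega)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Buszkowski82}
W.~Buszkowski, \emph{Some decision problems in the theory of syntactic categories},
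Zeitschrift f\"ur mathematische Logik und Grundlagen der Mathematik \textbf{28}
(1982), 539--548.

\bibitem{Buszkowski07}
W.~Buszkowski, \emph{On action logic: equational theories of action algebras},
Journal of Logic and Computation \textbf{17} (2007), 199--217.

\bibitem{Chomsky}
N.~Chomsky, \emph{On certain formal properties of grammars}, Information and Control
\textbf{2} (1959), 137--167.

\bibitem{DP}
A.~Das and T.~Pshenitsyn, \emph{Wider systems for linear logic with fixed points:
proof theory and complexity}, arXiv:2602.10280, 2026.

\bibitem{GMS}
N.~Greenberg, A.~Montalb\'an and T.\,A.~Slaman, \emph{Relative to any
non-hyperarithmetic set}, Journal of Mathematical Logic \textbf{13} (2013);
arXiv:1110.1907.

\bibitem{HU}
J.\,E.~Hopcroft and J.\,D.~Ullman, \emph{Introduction to Automata Theory, Languages,
and Computation}, Addison-Wesley, 1979.

\bibitem{Kozen94}
D.~Kozen, \emph{On action algebras}, Logic and Information Flow, MIT Press, 1994,
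78--88.

\bibitem{Kozen02}
D.~Kozen, \emph{On the complexity of reasoning in Kleene algebra}, Information and
Computation \textbf{179} (2002), 152--162.

\bibitem{KPS}
S.\,L.~Kuznetsov, T.~Pshenitsyn and S.\,O.~Speranski, \emph{Reasoning from hypotheses
in $\ast$-continuous action lattices}, The Journal of Symbolic Logic, published
online 2025; arXiv:2408.02118.

\bibitem{KS22}
S.\,L.~Kuznetsov and S.\,O.~Speranski, \emph{Infinitary action logic with
exponentiation}, Annals of Pure and Applied Logic \textbf{173} (2022), 103057.

\bibitem{KS23}
S.\,L.~Kuznetsov and S.\,O.~Speranski, \emph{Infinitary action logic with
multiplexing}, Studia Logica \textbf{111} (2023), 251--280.

\bibitem{Palka}
E.~Palka, \emph{An infinitary sequent system for the equational theory of
$\ast$-continuous action lattices}, Fundamenta Informaticae \textbf{78} (2007),
295--309.

\bibitem{Pratt}
V.~Pratt, \emph{Action logic and pure induction}, Logics in AI (JELIA 1990), Lecture
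Notes in Computer Science, vol.~478, Springer, 1991, 97--120.

\bibitem{Pshenitsyn}
T.~Pshenitsyn, \emph{Hyperarithmetical complexity of infinitary action logic with
multiplexing}, Logic Journal of the IGPL, published online 2024; arXiv:2312.04091.

\bibitem{Rogers}
H.~Rogers, Jr., \emph{Theory of Recursive Functions and Effective Computability},
McGraw-Hill, 1967.

\bibitem{Sacks}
G.\,E.~Sacks, \emph{Higher Recursion Theory}, Springer, 1990.

\end{thebibliography}

\end{document}
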